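\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\D{\mathbb{D}}
\newcommand\scrP{\mathcal{P}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\dist{\operatorname{dist}}
\newcommand\diam{\operatorname{diam}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\title[Direct singularities and invariant probabilities]{Direct singularities obstruct absolutely continuous invariant probabilities for entire maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobbs and Skorulski showed that recurrent exponential maps with bounded singular orbit have no absolutely continuous invariant probability measure. We extend their theorem to all entire functions having a direct singularity over a point with bounded orbit, with no restriction on growth or on the number of singular values. For recurrent maps with finitely many singular values, nothing need be assumed about the other singular orbits. Two examples show that neither ``direct'' nor ``bounded'' can be omitted.
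\end{abstract}

\maketitle

The theorem of Dobbs and Skorulski \cite{DS} on the non-existence of an absolutely continuous invariant probability measure (an \emph{acip}) concerns the maps $\lambda\exp(z)$. We show that the only feature of these maps which it requires is a direct singularity.

\begin{thm}\label{thm:main}
Let $f$ be a transcendental entire function with a direct singularity over a point $a\in\C$ whose forward orbit is bounded. Then every acip of $f$ gives zero mass to $J(f)\setminus\scrP(f)$. If, moreover, $\omega(z)\not\subset\scrP(f)$ for a set of $z\in J(f)$ of positive Lebesgue measure, then $f$ has a $\sigma$-finite absolutely continuous invariant measure but has no acip.
\end{thm}

Here $J(f)$ is the Julia set and $\omega(z)$ the $\omega$-limit set. The singular set $S(f)$ is the closure of the set of critical and finite asymptotic values, and $\scrP(f)$ is the closure of its forward orbit, together with $\infty$. There is a \emph{direct singularity} over $a$ if, for some $\varepsilon>0$, some component of $f^{-1}(B(a,\varepsilon))$ contains no preimage of $a$. This holds for every value taken only finitely often, and for every asymptotic value isolated in $S(f)$.

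For instance, no post-singularly finite entire function with a finite asymptotic value has an acip. The theorem also applies to every map $Q\exp(G)$, where $G$ is entire and non-constant and $Q\not\equiv0$ is a polynomial vanishing at $0$.

Theorem~\ref{thm:main} says nothing when the singular orbits are dense. For finite $S(f)$ we can treat that case too. Call $f$ \emph{recurrent} if almost every point of every measurable set returns to that set.

\begin{thm}\label{thm:finite}
Let $f$ be a transcendental entire function with finitely many singular values, one of which is an asymptotic value with bounded orbit. For any acip $\mu$, the map $f$ is injective on a set of full $\mu$-measure. Hence $f$ preserves no probability measure equivalent to Lebesgue measure, and if $f$ is recurrent then it has no acip.
\end{thm}

We do not decide whether, in the non-recurrent case, such an invertible acip can live on $J(f)\cap\scrP(f)$.

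One might hope that any finite asymptotic value would do in Theorem~\ref{thm:main}. In fact both conditions on $a$ are needed, and boundedness is needed in Theorem~\ref{thm:finite} as well.

\begin{thm}\label{thm:sharp}
There are transcendental entire functions $f_1,f_2$, each with Julia set $\C$, with post-singular set in $\R\cup\{\infty\}$ and with an invariant probability measure equivalent to Lebesgue measure, such that
\begin{enumerate}
\item $S(f_1)$ is bounded and $f_1$ has an asymptotic value with bounded orbit;
\item $S(f_2)=\{-1,1\}$ and $f_2$ has a direct singularity over $1$.
\end{enumerate}
\end{thm}

The exponential case was obtained independently of \cite{DS} by Kotus and \'Swi\k{a}tek \cite{KS1}. Both proofs follow orbits through the horizontal strips of the exponential and estimate areas explicitly. For maps with poles the picture is different. An acip can exist although the asymptotic values have bounded orbits, as in the tangent family \cite{KS2,MU}, and Dobbs \cite{D} found a necessary integrability condition when some pole is not omitted. For a class of entire maps whose asymptotic values escape quickly, Hemke \cite{H} proved non-recurrence; the asymptotic value of $f_2$ also escapes quickly. The $\sigma$-finite measure of Theorem~\ref{thm:main} is of a known kind \cite{KU,D}, and we include its short construction for completeness.

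In place of area estimates we use subharmonicity. If an invariant density is bounded below near a point of the Julia set, no non-constant, non-negative subharmonic function is integrable. The classical subharmonic function attached to a direct singularity, however, is dominated by a return time. The return time estimate is that of \cite{DS,KS1}, and the idea goes back to Benedicks and Misiurewicz \cite{BM}. Lemma~\ref{lem:density} adapts an argument from \cite{KS1}. For Theorem~\ref{thm:finite} we count lost inverse branches as in \cite{FLM,L}. The examples are built from a plane tree; that branching can keep the edges of a conformally balanced tree large is seen in the work of Ivrii, Lin, Rohde and Sygal \cite{ILRS}.

Throughout, $f$ is transcendental entire, $m$ is Lebesgue measure and $\D$ is the unit disc. For a disc $B$, we write $sB$ for the concentric disc with $s$ times the radius. The positive constants $c,C$ may change from line to line.

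\begin{lem}\label{lem:sub}
Let $\mu$ be an invariant probability measure with $\mu\geq cm$ on a disc $B$ which meets $J(f)$. Then every continuous subharmonic function $u:\C\to[0,\infty)$ with $\int u\,d\mu<\infty$ is constant.
\end{lem}
\begin{proof}
Take a disc $B'\subset B$ which meets $J(f)$ and lies at distance $r>0$ from $\partial B$. Each $u\circ f^n$ is subharmonic, so for $z\in B'$
$$
u(f^n(z))\leq\frac1{\pi r^2}\int_B u\circ f^n\,dm\leq\frac1{c\pi r^2}\int u\,d\mu .
$$
By Montel's theorem $\bigcup_n f^n(B')$ is dense. Thus $u$ is bounded, hence constant.
\end{proof}

\begin{lem}\label{lem:kac}
Suppose $f$ has a direct singularity over a point $a$ with bounded orbit. Then some non-constant continuous subharmonic function $u:\C\to[0,\infty)$ is integrable for every invariant probability measure $\mu$.
\end{lem}
\begin{proof}
Let $u_0=\log(\varepsilon/|f-a|)$ on a component of $f^{-1}(B(a,\varepsilon))$ containing no preimage of $a$, and $u_0=0$ elsewhere. This function is continuous, subharmonic and non-constant, hence unbounded. Let $B(0,r)$ contain the orbit of $a$, and let $M\geq2$ bound $|f'|$ on $B(0,r+1)$. Put $u=(u_0-A)^+$, with $A$ so large that $u=0$ on $B(0,r+1)$ and $\varepsilon e^{-A}\leq1$.

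Let $z\in U:=\{u>0\}$. Then $|f(z)-a|\leq e^{-u(z)}$. By induction, as long as $k\log M<u(z)$,
$$
|f^{k+1}(z)-f^k(a)|\leq M^ke^{-u(z)}<1,
$$
and so $f^{k+1}(z)\notin U$. The first return time $r_U$ therefore satisfies $u\leq r_U\log M$ on $U$. Kac's lemma gives $\int u\,d\mu\leq\log M$.
\end{proof}

Given a disc $B$, let $\mathcal G_n$ be the set of inverse branches of $f^n$ defined on all of $2B$. Their images are pairwise disjoint. Put $W_n=\bigcup_{\phi\in\mathcal G_n}\phi(B)$.

\begin{lem}\label{lem:density}
Let $\mu=\rho m$ be an acip. If $B$ meets $J(f)$ and $\eta:=\inf_n\mu(W_n)>0$, then $\mu\geq cm$ on $B$.
\end{lem}
\begin{proof}
The sets $\phi(B)$, $\phi\in\mathcal G_n$, which meet a given compact set have diameters tending uniformly to zero as $n\to\infty$. Indeed, $\phi(B)$ meets $J(f)$, and by Koebe's theorem $\phi(2B)$ contains its neighbourhood of radius $c\diam\phi(B)$. If the claim failed, infinitely many iterates would therefore map some fixed disc meeting $J(f)$ into $2B$. This is impossible, as that disc contains a repelling periodic point.

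Let $0<\varepsilon<\eta/4$, and take a continuous, compactly supported $\sigma\geq0$ with $\|\sigma-\rho\|_1<\varepsilon$. Put $\sigma_\phi=\inf_{\phi(B)}\sigma$. For large $n$, the previous paragraph gives
$$
\sum_{\phi\in\mathcal G_n}\int_{\phi(B)}|\sigma_\phi-\rho|\,dm<2\varepsilon .
$$
So $\xi=\sum_{\phi\in\mathcal G_n}\sigma_\phi|\phi'|^2$ has integral at least $\eta/2$ over $B$. By bounded distortion $\xi\geq c$ on $B$, with $c$ independent of $\varepsilon$ and $n$. Invariance gives $\rho\geq\sum_\phi(\rho\circ\phi)|\phi'|^2$ almost everywhere on $B$, whence $\int_B(c-\rho)^+dm\leq2\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

To construct invariant measures we use the transfer operator $L\sigma(w)=\sum_{f(z)=w}\sigma(z)|f'(z)|^{-2}$. Let $\rho_0(z)=\pi^{-1}(1+|z|^2)^{-2}$ and $\mu_0=\rho_0m$. For $1/2\leq t<1$ put
$$
\rho_t=(1-t)\sum_{n\geq0}t^nL^n\rho_0,\qquad \mu_t=\rho_tm .
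$$
Each $\mu_t$ is a probability measure, and
\begin{equation}\label{eq:abel}
\mu_t=(1-t)\mu_0+tf_*\mu_t .
\end{equation}

\begin{lem}\label{lem:harnack}
Let $\chi:\D\to\C\setminus\scrP(f)$ be univalent and $s<1$. Then $\log((\rho_t\circ\chi)|\chi'|^2)$ is Lipschitz on $s\D$, with a constant depending only on $s$ and $f$.
\end{lem}
\begin{proof}
The function $(\rho_t\circ\chi)|\chi'|^2$ is integrable. It is a sum of positive multiples of terms $|\phi'|^2(1+|\phi|^2)^{-2}$, where $\phi$ is univalent on $\D$ and omits a fixed singular value $v$. On $s\D$, Koebe's theorem gives $|\phi''|\leq C|\phi'|$ and $|\phi'|\leq C|\phi-v|$. So the logarithms of the terms are uniformly Lipschitz, and this passes to the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose an acip $\mu$ charges $J(f)\setminus\scrP(f)$. There is then a disc $B$ meeting $J(f)$ with $\mu(B)>0$ and $2B\cap\scrP(f)=\emptyset$. Here $W_n=f^{-n}(B)$, so Lemma~\ref{lem:density} applies, and Lemmas~\ref{lem:sub} and~\ref{lem:kac} contradict each other.

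For the second assertion we use Bock's theorem \cite{B}: either $\omega(z)\subset\scrP(f)$ for almost every $z\in J(f)$, or else $J(f)=\C$ and each set of positive measure is visited infinitely often by almost every orbit. Our hypothesis forces the second case, and provides a disc $B$ with $2B\cap\scrP(f)=\emptyset$. Any acip would charge $B$, so there is none.

Let $\rho=\liminf\rho_t/\mu_t(B)$ along a sequence $t\to1$. By Lemma~\ref{lem:harnack}, $\rho$ lies between two positive constants on $B$. By \eqref{eq:abel} and Fatou's lemma, $L\rho\leq\rho$. Hence $\rho m$ is finite on each $f^{-n}(B)$, and so is $\sigma$-finite. The function $\xi=\rho-L\rho\geq0$ satisfies $\sum_nL^n\xi\leq\rho$, so
$$
\int\xi\sum_{n\geq0}1_B\circ f^n\,dm\leq\int_B\rho\,dm<\infty .
$$
The sum diverges almost everywhere. Thus $\xi=0$ and $\rho m$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
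Let $\mu=\rho m$ be an acip. Non-periodic recurrent points of the Fatou set lie in periodic Siegel discs, on whose union $f$ is injective. So we may assume $\mu(J(f))=1$. Put
$$
j_k=(\rho\circ f^k)\,|(f^k)'|^2/\rho=\prod_{i<k}j_1\circ f^i .
$$
For $\mu$-almost every $w$, the sum of $1/j_1(z)$ over the preimages $z$ of $w$ with $\rho(z)>0$ equals $1$. So $j_1\geq1$, and if $j_1=1$ $\mu$-almost everywhere then $f$ is injective on a set of full measure. Suppose instead that $\mu(j_1>1)>0$.

Let $\hat\mu$ be the natural extension of $\mu$ to backward orbits $(z_0,z_1,\dots)$, where $f(z_{k+1})=z_k$. By Birkhoff's theorem, applied to $\min(1,\log j_1)$, the sequence $j_k(z_k)$ grows at least exponentially with positive probability. Hence there are an integer $N$ and a set $\Omega$, with $\hat\mu(\Omega)=2\eta>0$, on which $j_k(z_k)\geq k^2$ for all $k\geq N$. Increase $N$ so that $\#S(f)\sum_{k\geq N}k^{-2}<\eta$.

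Cover almost all of $\C$ by disjoint discs $B$ for which $2B$ avoids the finite set $\bigcup_{k<N}f^k(S(f))$. One of them satisfies
$$
\hat\mu(\Omega\cap\{z_0\in B\})\geq2\eta\mu(B)>0,
$$
and it meets $J(f)$. If $z_k\in W_k$ but $z_{k+1}\notin W_{k+1}$, then $z_k\in\phi(B)$ for some $\phi\in\mathcal G_k$ whose image contains a singular value. This requires $k\geq N$, and for each $k$ there are at most $\#S(f)$ such branches. For each of them, a change of variables gives
$$
\mu(\phi(B)\cap\{j_k\geq k^2\})\leq k^{-2}\mu(B).
$$
Summing, we get $\mu(W_n)\geq\eta\mu(B)$ for all $n$. As $S(f)$ is finite, $f$ has a direct singularity over each asymptotic value, so Lemmas~\ref{lem:sub}--\ref{lem:density} give a contradiction.

Finally, let $f$ be recurrent and $\rho m$ an acip. Up to null sets, $E=\{\rho>0\}$ is forward invariant. Points of $f^{-1}(E)\setminus E$ do not return to that set, so it is null. By Picard's theorem, $f$ cannot then be injective on almost all of $E$. So no acip exists. An invariant probability equivalent to $m$ would make $f$ recurrent, and is excluded too.
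\end{proof}

We turn to the examples. Say that a domain $W$ is \emph{standard} over $B(b,r)$ for a map $g$ if there is a conformal isomorphism $\chi:\D\to W$ with $g(\chi(w))=b+rw^d$, where $1\leq d\leq4$. Fix the disc $K=B(i/4,1/8)$.

\begin{lem}\label{lem:tree}
There are a real entire function $h$ of finite order and points $0=s_0>s_1>\cdots$ with the following properties.
\begin{enumerate}
\item[(a)] $S(h)=\{-1,1\}$, and all components of $h^{-1}(B(\pm1,2))$ are standard.
\item[(b)] $h(s_n)=(-1)^n$, the real critical points are $s_1,s_2,\dots$, the local degree at $s_1,s_2,s_3$ is two, and $h(x)\geq x$ for large $x>0$.
\item[(c)] For some $C$, every annulus $r<|z|<Cr$ with $r\geq1$ contains a disc of radius $r/C$ which $h$ maps into $K$.
\end{enumerate}
\end{lem}
\begin{proof}
Draw a path with vertices $s_0,s_1,\dots$ along the negative axis, with edges $e_n=[s_{n+1},s_n]$. For each $n\geq4$ attach at $s_n$, in the upper half-plane, a binary tree $T_n$. It has one edge of generation $0$, and each edge of generation $j<n$ has two children. Attach the mirror images below.

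Walking around the whole tree from $s_0$, in both directions, labels the sides of the edges by the segments $i\pi[k,k+1]$, $k\in\mathbb Z$. In the half-plane $\re\zeta\geq0$, glue the two segments belonging to each edge by the isometry which reverses direction. The result is a topological plane. The tree is bipartite, so $\cosh\zeta$ descends to a branched covering $h$, and we give the surface the complex structure making $h$ holomorphic. The components of $h^{-1}(B(\pm1,2))$ are standard neighbourhoods of the vertices, with $d$ equal to the valence. Uniformize the surface by $\C$ or $\D$ so that $\zeta\mapsto\bar\zeta$ becomes complex conjugation, $s_0=0$, and the ray $\zeta>0$ becomes the positive axis. The path then becomes the negative axis.

The walk around $T_n$ corresponds to an interval $i[\alpha_n,\beta_n]$ with $\alpha_n\asymp\beta_n-\alpha_n\asymp2^n$. Let $e_n'$ be the image of the real interval $[\alpha_n,\beta_n]$, and $Q_n$ the image of the quarter disc $|\zeta|\leq2\beta_n$, $0\leq\arg\zeta\leq\pi/2$. We claim that the family $\Gamma_n$ of curves joining $e_n$ to $e_n'$ in $Q_n$ has modulus at least $c$. By Dirichlet's principle, it suffices to bound from below the energy $\mathcal E=\int_{Q_n}|\nabla v|^2$ of a function $v$ equal to $0$ on $e_n$ and to $1$ on $e_n'$.

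Let $v_e$ be the mean of $v$ over an edge $e$, with respect to $|d\zeta|$. Write $e^*$ for the parent of an edge $e$ of $T_n$, the parent of the first edge being $e_n$. The edges $e$ and $e^*$ have a pair of consecutive sides. So the trace and Poincar\'e inequalities on the rectangles $[0,1]\times[\pi k,\pi(k+2)]$ give
$$
\sum_{e\subset T_n}|v_e-v_{e^*}|^2\leq C\mathcal E .
$$
By Cauchy--Schwarz, the averages of $v_e$ over generations $j$ and $j-1$ differ by at most $C2^{-j/2}\sqrt{\mathcal E}$. The mean of $v$ over $i[\alpha_n,\beta_n]$ is therefore $O(\sqrt{\mathcal E})$. Integrating $|\nabla v|$ along quarter circles shows that it differs by $O(\sqrt{\mathcal E})$ from the mean over $[\alpha_n,\beta_n]$, which is $1$. The claim follows.

The curves crossing a round annulus with ratio of radii $r$ have modulus $2\pi/\log r$. Hence $|e_n|\geq c\dist(e_n,e_n')\geq c|s_n|$. So $|s_n|$ grows at least exponentially, the surface is $\C$, and (a) holds. The map $\zeta\mapsto z$ is univalent on $\re\zeta>0$, so $z\leq C\zeta^2$ for real $\zeta\geq1$. This completes (b).

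Suppose $\im z>0$ and $|h(z)|>\cosh2\beta_n$. Then $\re\zeta>2\beta_n$, and the horizontal ray from $\zeta$ gives a curve from $z$ to $\infty$ in the upper half-plane which misses $Q_n$. Every curve of $\Gamma_n$ must then meet the segment $[0,z]$, so $|z|\geq c|s_n|$. Thus $h$ has finite order.

For $n\geq1$, let $O_n=\chi_n(\D)$ be the standard component containing $s_n$; it omits $0$. Let $x_n$ be the zero of $h$ in $e_n$. Koebe's theorem for $\chi_n$ and $\chi_{n+1}$ gives
$$
|x_n-s_{n+1}|\asymp|h'(x_n)|^{-1}\asymp|x_n-s_n|\asymp|\chi_n'(0)|\leq4|s_n| .
$$
Hence $|h'(x_n)|^{-1}\asymp|e_n|\asymp|s_n|\asymp|s_{n+1}|$. The branch of $h^{-1}$ on $\D$ sending $0$ to $x_n$ omits $0$. So it maps $K$ onto a set on which $|z|\asymp|s_n|$, and which contains a disc of radius $c|s_n|$. This gives (c).
\end{proof}

We keep the notation $O_n,x_n$. Being symmetric and simply connected, $O_n$ meets $\R$ exactly in $(s_{n+1},s_{n-1})$. Let $I=[-1,1/2]$, and let $I'\subset(s_2,0)$ be the interval around $s_1$ on which $h\leq1/2$. Choose $\varepsilon>0$ so small that $|h|<1/2$ on $[x_2-\varepsilon,x_2+\varepsilon]$. Define
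$$
g_1(z)=x_2+\varepsilon\,\frac{\sinh A_1(z)}{A_1(z)},\qquad g_2(z)=s_2+\exp A_2(z),\qquad f_i=h\circ g_i .
$$
Here $A_i$ is the increasing real affine map, with $A_1(I)\subset(0,\infty)$, for which $g_i$ maps $I$ increasingly onto $I'$.

The function $(\sinh z)/z$ has purely imaginary critical points, and $0$ is its only finite asymptotic value. So $S(g_1)\subset[x_2-\varepsilon,x_2+\varepsilon]\subset O_3$ and $S(g_2)=\{s_2\}$. Hence $S(f_1)\subset I\cup\{1\}$, and $0$ is an asymptotic value of $f_1$. Also $S(f_2)=\{-1,1\}$, and $f_2$ has a direct singularity over $1$ because $g_2$ omits $s_2$. Both maps send $I$ onto itself, with one critical point $c_0\in I$, and fix $1/2$. Statements (1) and (2) of Theorem~\ref{thm:sharp} follow.

From now on $f=h\circ g$ is either map. Put $b_k=f^k(1)$ and $P=I\cup\{b_k:k\geq0\}$.

\begin{lem}\label{lem:near}
\begin{enumerate}
\item[(a)] The inverse $\psi$ of $f|_{(c_0,\infty)}$ extends univalently to $\C\setminus(-\infty,-1]$. The sequence $b_k$ increases to $\infty$, and $b_{k+1}\geq e^{cb_k}$ for large $k$. In particular $\scrP(f)\subset P\cup\{\infty\}$.
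\item[(b)] There is a domain $\Omega'$ with $I\subset\Omega'\subsetneq\Omega:=\C\setminus[1,\infty)$ such that $f:\Omega'\to\Omega$ is proper of degree two. Let $H$ be the harmonic measure of $[1,\infty)$ in $\Omega\setminus I$, extended by zero to $I$. Then $H\circ f\geq H$ on $\Omega'$. Near $I$ we have $H\circ f\geq\lambda H$, for some $\lambda>1$, and $H\geq c\dist(\cdot,I)$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $f:(c_0,\infty)\to(-1,\infty)$ is a diffeomorphism and $S(f)$ is real, so $\psi$ extends to both half-planes. It maps $\C\setminus(-\infty,-1]$ into the proper subdomain $\C\setminus(-\infty,c_0]$ and fixes $1/2$. By the Schwarz lemma all $\psi$-orbits converge to $1/2$, so $f(x)>x$ for $x>1/2$. Moreover $f(x)\geq g(x)\geq e^{cx}$ for large $x$. This proves (a).

The component of $h^{-1}(\Omega)$ containing $s_1$ is simply connected, is mapped with degree two, and meets $\R$ in $(s_2,0)$. Pull it back by the branch of $g^{-1}$ on $\C\setminus(-\infty,s_2]$ which takes $I'$ to $I$. The resulting domain $\Omega'$ meets $\R$ in an interval with right endpoint $\psi(1)<1$, so $\Omega'\subsetneq\Omega$. Counting preimages shows that $f^{-1}(I)\cap\Omega'=I$. By the maximum principle $H\circ f>H$ on $\Omega'\setminus I$. So $H\circ f\geq\lambda H$ on a Jordan curve around $I$, and therefore inside it. The last estimate follows by comparison with the Green function of $\C\setminus I$.
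\end{proof}

We now fix a neighbourhood of $P$. Since $S(f)$ is bounded, $|zf'(z)/f(z)|\geq c\log|f(z)|$ whenever $|f(z)|$ is large \cite[Lemma 1]{EL}. Thus
$$
|\psi'(b_{k+1})|\,b_{k+1}\leq Cb_k/\log b_{k+1}.
$$
We can therefore choose $r_k>0$, equal to $b_k$ for large $k$, with $r_k\geq4|\psi'(b_{k+1})|r_{k+1}$ for all $k$. For small $\delta>0$ put
$$
D_*=\{H<\delta\},\quad D_k=B(b_k,\delta r_k),\quad N=D_*\cup\bigcup_{k\geq0}D_k,\quad Y=\C\setminus N .
$$
Then $D_*\subset\Omega'\cap B(-1,7/4)$, and the sets $D_*,K,4D_0,4D_1,\dots$ are pairwise disjoint. By Koebe's theorem, $\psi(D_{k+1})\subset\theta_kD_k$ with $\theta_k\leq\min(1/2,C/\log b_{k+1})$.

The points which follow $P$ for one more step form the set
$$
F=(\Omega'\cap f^{-1}(D_*))\cup\bigcup_{k\geq0}\psi(D_{k+1})\subset N .
$$
Let $\tau(z)$ be the least $j\geq0$ with $f^j(z)\notin F$. Lemma~\ref{lem:near}(b) and the Schwarz lemma give
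\begin{equation}\label{eq:tau}
\tau(z)\leq C+C\log^+\frac1{\dist(z,I)}\ \text{ on }D_*,\qquad
\tau(z)\leq\log_2\frac{\delta r_k}{|z-b_k|}\ \text{ on }D_k .
\end{equation}
In particular $\int\tau\,d\mu_0<\infty$. Since $\psi^j(D_j)\subset\theta_{j-1}D_0$, we also have
\begin{equation}\label{eq:deep}
\log b_{\tau(z)}\leq C/|z-1|\quad\text{on }D_0 .
\end{equation}

The singular values of $g$ give rise to an exceptional part of $f^{-1}(N)$, namely
$$
U=f^{-1}(D_*)\cap g^{-1}(O_3)\ \text{ for }f_1,\qquad U=f^{-1}(D_0)\cap g^{-1}(O_2)\ \text{ for }f_2 .
$$
For small $\delta$ we have $U\subset Y$. For $f_2$, this is because $U$ lies in a far left half-plane. For $f_1$, the set $U$ lies in the $g$-preimage of a compact subset of $O_3$ independent of $\delta$. That preimage is closed, misses $P$, and lies in a region $|\re z|\leq C\log(2+|z|)$. Fix such a $\delta<1/10$ and put $R=f^{-1}(N)\setminus(F\cup U)$. The sets $F,U,R,f^{-1}(Y)$ partition the plane.

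Finally, let $\ell(z)=\min\{k:|z|\leq b_k\}$. In what follows $\mu=\mu_t$, and constants do not depend on $t$. By \eqref{eq:abel}, $\mu(f^{-1}(E))\leq2\mu(E)$ for every measurable $E$. Also
$$
\mu(E\setminus f^{-1}(E))\leq\mu(f^{-1}(E)\setminus E)+(1-t)\mu_0(E).
$$
Taking $E=\{V>s\}$ and integrating over $s$, we get, for $0\leq V\in L^1(\mu_0)$,
\begin{equation}\label{eq:flux}
\int(V-V\circ f)^+d\mu\leq\int(V\circ f-V)^+d\mu+(1-t)\int V\,d\mu_0 .
\end{equation}

\begin{lem}\label{lem:reset}
On $Y_n=Y\cap\{2^n\leq1+|z|<2^{n+1}\}$ we have $\rho_t\asymp4^{-n}\mu(Y_n)$. Moreover
$$
\mu(Y)\leq C\mu(K),\qquad\int_Y\ell\,d\mu\leq C\int_{Y\cap f^{-1}(K)}(1+\ell)\,d\mu .
$$
\end{lem}
\begin{proof}
We have $P\subset[-1,\infty)$, and $\dist(z,P)\geq c(1+|z|)$ on $Y$. So any two points of $Y_n\cup Y_{n+1}$ are joined by a chain of boundedly many discs whose doubles avoid $P$. Lemma~\ref{lem:harnack} gives the first assertion, and $\mu(Y_n)\asymp\mu(Y_{n+1})$.

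The far part of the sector $|\arg z-\pi/4|<\pi/8$ lies in $Y$. There $g\to\infty$, and $g$ has a logarithm whose derivative tends to a positive constant. By Lemma~\ref{lem:tree}(c), every disc of some fixed large radius in this region contains a disc of fixed radius in $f^{-1}(K)$. Hence $\mu(Y_n)\leq C\mu(Y_n\cap f^{-1}(K))$ for large $n$. The oscillation of $\ell$ on $Y_n$ is bounded, so both inequalities follow by summing over $n$.
\end{proof}

\begin{lem}\label{lem:regular}
$\int_R(1+\tau\circ f)\,d\mu\leq C\mu(Y)$.
\end{lem}
\begin{proof}
Let $(D,D',\Delta)$ be one of the triples
$$
(D_*,\,K,\,B(-1,2)),\qquad(D_k,\,2D_k\setminus D_k,\,4D_k).
$$
Let $W$ be a component of $f^{-1}(\Delta)$ which meets $R\cap f^{-1}(D)$. Since we removed $U$, the component of $h^{-1}(\Delta)$ containing $g(W)$ misses $S(g)$. So $W=\chi(\D)$ is standard over $\Delta$ for $f$. The only components which meet $P$ are $\Omega'\cap f^{-1}(B(-1,2))$ and $\psi(4D_k)$, $k\geq1$. Since we removed $F$, the domain $W$ misses $P$.

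The preimages of $D$ and $D'$ under $f\circ\chi$ lie in $s\D$, where $s^4=7/8$. On that disc, by Lemma~\ref{lem:harnack}, the pull-back of $\mu$ is uniformly comparable to a multiple of $m$. The preimage of $D'$ has area at least $c$. By \eqref{eq:tau}, the Lebesgue integral of $1+\tau\circ f\circ\chi$ over the preimage of $D$ is at most $C$. Thus
$$
\int_{W\cap f^{-1}(D)}(1+\tau\circ f)\,d\mu\leq C\mu(W\cap f^{-1}(D')).
$$
The sets on the right are disjoint subsets of $f^{-1}(Y)$, and we sum over them.
\end{proof}

\begin{lem}\label{lem:tract}
$\int_U\tau\circ f\,d\mu\leq C\mu(Y)+C(1-t)$.
\end{lem}
\begin{proof}
First let $f=f_1$. In a real coordinate $w$ on $O_3$ we have $h=-1+2w^2$, so $\dist(f,I)\geq c|\im g|^2$ on $U$. Write $A_1(z)=x+iy$, $\kappa=(\tanh x)/x\in(0,1]$ and $\vartheta=y-\arctan\kappa y$. Then
$$
|\im g(z)|=\frac{\varepsilon|x|\cosh x}{x^2+y^2}\,|\sin y-\kappa y\cos y|\geq\frac{\varepsilon|x|\,|\sin\vartheta|}{x^2+y^2}.
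$$
For $|y|\geq1$ we have $1/2\leq\partial\vartheta/\partial y\leq1$, and for $|y|\leq1$ we have $|y|^3/6\leq|\vartheta|\leq1$. So the integral of $-\log|\sin\vartheta|$ over any unit $y$-interval is uniformly bounded. On $U\cap Y_n$ we have $|x|\leq C(n+1)$ and $|y|\leq C2^n$. By \eqref{eq:tau},
$$
\int_{U\cap Y_n}\tau\circ f\,dm\leq C(n+1)^22^n\leq C4^n .
$$
The first assertion of Lemma~\ref{lem:reset} finishes this case.

Now let $f=f_2$. As $h$ has finite order, $|f(z)|\leq\exp\exp(C(1+|z|))$. On $U$ we have $|f(z)-1|\geq c|\exp A_2(z)|^2$, so by \eqref{eq:deep} the number $b_{\tau(f(z))}$ obeys the same doubly exponential bound. By Lemma~\ref{lem:near}(a),
\begin{equation}\label{eq:level}
\ell\circ f\leq\ell+C\ \text{ on }\C,\qquad\tau\circ f\leq\ell+C\ \text{ on }U .
\end{equation}
Define $V=\ell$ on $Y$, $V=0$ on $D_*$, and $V=k+\tau$ on $D_k$. Then $\ell-C\leq V\leq\ell+\tau$, and $V\in L^1(\mu_0)$. The difference $V\circ f-V$ vanishes on $F$. By \eqref{eq:level}, it is at most $C$ on $U\cup f^{-1}(Y)$ and at most $C+\tau\circ f$ on $R$. On $Y\cap f^{-1}(K)$ it equals $-\ell$. So \eqref{eq:flux} and Lemma~\ref{lem:regular} give
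$$
\int_{Y\cap f^{-1}(K)}\ell\,d\mu\leq C\mu(Y)+C(1-t).
$$
By Lemma~\ref{lem:reset}, a bound of the same form holds for $\int_Y\ell\,d\mu$. As $U\subset Y$, the result follows from \eqref{eq:level}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The difference $\tau-\tau\circ f$ equals $1$ on $F$ and $0$ on $f^{-1}(Y)$. So \eqref{eq:flux}, with $V=\tau$, gives
$$
\mu(F)\leq\int_{R\cup U}\tau\circ f\,d\mu+C(1-t).
$$
By Lemmas~\ref{lem:reset}--\ref{lem:tract},
$$
1=\mu(F)+\mu(U)+\mu(R)+\mu(f^{-1}(Y))\leq C\mu(K)+C(1-t).
$$
Thus $\mu_t(K)\geq c$ for $t$ close to $1$. Let $\rho=\liminf\rho_t$ along a sequence $t\to1$. By Lemma~\ref{lem:harnack}, $\rho>0$ on the connected open set $\C\setminus P$. By Fatou's lemma, $\int\rho\,dm\leq1$ and $L\rho\leq\rho$. Since $L$ preserves integrals, $L\rho=\rho$. A multiple of $\rho m$ is the required invariant probability.

Almost every point is now recurrent, so every Fatou component would be a periodic Siegel disc. Then $f$ would be injective on the completely invariant Fatou set, which by Picard's theorem must be empty. Finally, almost every $z$ is non-real and belongs to $\omega(z)$. So both maps also satisfy the hypothesis on $\omega$-limit sets in Theorem~\ref{thm:main}.
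\end{proof}

\end{document}
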